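\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf Instantons, balanced principal bundles\\[5pt] and a non-abelian Fino--Vezzoni theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $K$ be a compact connected Lie group of even dimension. It is shown that a principal $K$-bundle over a compact complex manifold, with the complex structure induced by a connection with curvature of type $(1,1)$, is balanced exactly when it carries an instanton, for some balanced metric on the base, whose holonomy algebra contains $[\fk,\fk]$. Combined with the recent solution of the Fino--Vezzoni conjecture, this extends that solution to gauge fields. If a holomorphic principal bundle has an instanton for a balanced metric, and unrelated metrics solve the Bianchi identity $dd^c\omega=\la F\wedge F\ra$ for a positive definite pairing, then the base is K\"ahler and the instanton is flat. In particular, for such pairings the Killing spinor equations and the Bianchi identity can be solved together as soon as they can be solved separately. Neither the instanton condition nor the sign of the pairing can be dropped.

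\medskip
Keywords: instanton, balanced metric, pluriclosed metric, Bianchi identity, Hull--Strominger system

\medskip
AMS MSC2020: 53C55, 53C07, 53C29, 32L05
\end{abstract}

\tableofcontents

\section{Introduction}
Much of the interest in non-K\"ahler Calabi--Yau spaces comes from the conditions found by Strominger \cite{Str} and Hull \cite{Hull} for a heterotic background to preserve supersymmetry. Let $X$ be a compact complex $n$-fold with a holomorphic volume form $\Omega$. The unknowns are a Hermitian metric $\omega$ and a connection with compact structure group $K$ and curvature $F$. They are subject to the Killing spinor equations
\begin{equation}\label{kse}
d(\|\Omega\|_\omega\,\omega^{n-1})=0,\qquad F^{0,2}=0,\qquad F\wedge\omega^{n-1}=0
\end{equation}
and to the Bianchi identity for the torsion $T=-d^c\omega$ of the Strominger--Bismut connection,
\begin{equation}\label{bi}
dd^c\omega=\la F\wedge F\ra .
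\end{equation}
Here $\la\,,\ra$ is an invariant pairing on the Lie algebra $\fk$. It is positive definite on the gauge algebra, for example $-\alpha'\tr$ on $\mathfrak u(r)$. A connection on the tangent bundle, when included, enters with the opposite sign. For $n\ge3$, equations \eqref{kse} are solvable precisely when there is an instanton with respect to some balanced metric.

Without gauge fields, \eqref{bi} says that the torsion is closed, i.e. that $\omega$ is pluriclosed. Ivanov and Ugarte \cite[Theorem~1.5]{IU} showed that on a 6-dimensional almost Calabi--Yau with torsion space closed torsion is equivalent to the instanton condition for the Hull connection. A metric which is both balanced and pluriclosed is K\"ahler \cite{AI}. Fino and Vezzoni \cite{FV} conjectured that a compact manifold is K\"ahler even if the two conditions hold for two different metrics. This was proved very recently by Ren and Tang \cite{RT} for threefolds, and in all dimensions by Chen and Zheng \cite{CZ} and by Conti and Marigliano \cite{CM}.

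With gauge fields one meets the basic existence question of the subject: can \eqref{kse} and \eqref{bi} be solved simultaneously on a given holomorphic bundle, if each is solvable by itself? An extension of Yau's theorem along these lines, with solutions parametrized by Aeppli classes of solutions of \eqref{bi}, was proposed by Garcia-Fernandez, Rubio, Shahbazi and Tipler \cite{GRST}. For a positive definite pairing, a classical integration by parts shows that a simultaneous solution has $d\omega=0$ and $F=0$ (see e.g. \cite{CHSW,IP}). That argument says nothing about separate solutions, because the Yang--Mills energy of an instanton on a balanced manifold is not topological.

Our first result answers the question for all positive definite pairings. It needs no hypothesis on the canonical bundle.

\begin{thrm}\label{main}
Let $X$ be a compact complex manifold, $K$ a compact connected Lie group with an invariant positive definite pairing $\la\,,\ra$ on $\fk$, and $P\to X$ a holomorphic principal $K_\C$-bundle. Suppose that
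\begin{enumerate}
\item[a)] $P$ admits an instanton with respect to some balanced metric on $X$;
\item[b)] some Hermitian metric $\omega$ on $X$ and some metric $h$ on $P$ satisfy $dd^c\omega=\la F_h\wedge F_h\ra$.
\end{enumerate}
Then $X$ admits a K\"ahler metric and the instanton is flat.
\end{thrm}

For trivial $K$ this is the theorem of \cite{CZ,CM}, which we use in the proof. Aeppli classes of pairs $(\omega,h)$ are recalled in Section~\ref{change}.

\begin{cor}\label{calabi}
Let $X$ be a compact complex manifold with a holomorphic volume form and let the pairing be positive definite. If \eqref{kse} has a solution on $(X,P)$, then the Aeppli class of every solution of \eqref{bi} contains a simultaneous solution of \eqref{kse} and \eqref{bi}.
\end{cor}

On a non-K\"ahler manifold Theorem~\ref{main} becomes an obstruction to the Bianchi identity alone.

\begin{cor}\label{nogo}
Let $(X,b)$ be a compact balanced manifold with no K\"ahler metric, and let $E_1,\dots,E_k$ be $b$-polystable bundles of degree zero. For constants $\alpha_j>0$, no Hermitian metrics on $X$ and on the $E_j$ satisfy $dd^c\omega=-\sum_j\alpha_j\tr F_j\wedge F_j$.
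\end{cor}

This applies, for instance, to the tangent bundles of the non-K\"ahler conifold transitions of \cite{FLY,CPY}. On a K\"ahler manifold we get a flatness criterion.

\begin{cor}\label{flat}
Let $E$ be a holomorphic bundle of rank $r$ on a compact K\"ahler manifold with $2rc_2(E)-(r-1)c_1(E)^2=0$ in real cohomology. If $E$ is polystable with respect to some balanced metric, then it has a projectively flat Hermitian metric.
\end{cor}

For K\"ahler polarizations this is the equality case of the Kobayashi--L\"ubke inequality \cite{Kob}, and it is known for balanced metrics of Hodge--Riemann type \cite{CW}. Here the balanced metric is arbitrary.

These results rest on a geometric description of the instanton condition. If $K$ has even dimension, a Samelson complex structure on $K$ turns the principal $K$-bundle underlying $P$ into a compact complex manifold $Z$, see Section~\ref{total}.

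\begin{thrm}\label{bal}
Let $K$ be a compact connected Lie group of positive even dimension and $P$ a holomorphic principal $K_\C$-bundle over a compact complex manifold $X$. The following are equivalent:
\begin{enumerate}
\item[a)] the complex manifold $Z$ admits a balanced metric;
\item[b)] for some balanced metric on $X$, the bundle $P$ admits an instanton whose holonomy algebra contains $[\fk,\fk]$.
\end{enumerate}
\end{thrm}

For a torus, the implication b)$\Rightarrow$a) is a familiar explicit construction \cite{GP,GGP}. For non-abelian $K$ the fibres of $Z$ admit no balanced metric, and it is the curvature that makes the total space balanced. We prove this by excluding positive currents. The closest earlier results known to us are those of Nakayama \cite{Nak} and H\"oring--Peternell \cite{HP}, who show over projective manifolds that suitable stable bundles of degree zero are not pseudo-effective; this concerns closed currents. The fact that \eqref{bi} produces a pluriclosed metric on $Z$ is known, see \cite{GGP} for tori and \cite{PT,GGS} for non-abelian groups.

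Both hypotheses of Theorem~\ref{main} matter. In Section~\ref{ex} we recall why it fails for the opposite sign of the pairing, and we prove

\begin{thrm}\label{sharp}
There is a compact balanced threefold with trivial canonical bundle and no K\"ahler metric on which \eqref{bi} has a solution for $K=U(1)^2$ and a positive definite pairing.
\end{thrm}

We do not settle the existence question for indefinite pairings, and we do not treat bundles which are only semistable.

\begin{conv}
Manifolds are connected and $n=\dim_\C X\ge2$. A Hermitian metric is identified with its positive $(1,1)$-form, and $d^c=i(\bar\partial-\partial)$. Forms on the base of a bundle are identified with their pull-backs.
\end{conv}

\section{Preliminaries}
We collect here the definitions and the known theorems which will be used.

\subsection{Balanced and pluriclosed metrics}
A Hermitian metric $b$ on a complex $N$-fold is \emph{balanced} if $d(b^{N-1})=0$ and \emph{pluriclosed} if $dd^cb=0$.

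\begin{thrm}[Michelsohn \cite{Mi}]\label{mich}
Every strictly positive $(N-1,N-1)$-form on a complex $N$-fold is the $(N-1)$-th power of a Hermitian metric. A compact complex manifold admits a balanced metric if and only if every positive $(1,1)$-current of the form $(dS)^{1,1}$, with $S$ a real current of degree one, is zero.
\end{thrm}

\begin{thrm}[{\cite[Theorem~1]{CZ}, \cite[Theorem~A]{CM}}]\label{fv}
A compact complex manifold admitting a balanced metric and a pluriclosed metric admits a K\"ahler metric.
\end{thrm}

A real $(1,1)$-form $\gamma$ on a Hermitian $n$-fold $(X,b)$ with $\gamma\wedge b^{n-1}=0$ satisfies
\begin{equation}\label{hr}
\gamma\wedge\gamma\wedge b^{n-2}=-c_n|\gamma|^2\,b^n,\qquad c_n>0 .
\end{equation}

\subsection{Instantons}
Put $G=K_\C$. A \emph{metric} $h$ on a holomorphic principal $G$-bundle $P$ is a smooth reduction $P_h\subset P$ to $K$. Its Chern connection is the unique connection on $P_h$ whose extension to $P$ has connection form of type $(1,0)$. The curvature $F_h$ has type $(1,1)$. Conversely, every $K$-connection with curvature of type $(1,1)$ is the Chern connection of a holomorphic structure on the complexified bundle.

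An \emph{instanton on $P$} with respect to $b$ is a Chern connection with $F_h\wedge b^{n-1}=0$. By the Ambrose--Singer theorem, its holonomy algebra is spanned by the values of the curvature form on a holonomy bundle.

For balanced $b$, slope stability of vector bundles is defined by the degree $\deg E=\int_Xc_1(E)\wedge b^{n-1}$, which depends only on the real first Chern class.

\begin{thrm}[Li--Yau \cite{LY}]\label{ly}
A polystable holomorphic vector bundle on a compact balanced manifold $(X,b)$ has a Hermite--Einstein metric. If the degree is zero, its curvature satisfies $F\wedge b^{n-1}=0$.
\end{thrm}

\section{The complex structure on the total space}\label{total}
Let $\dim K=2m>0$. Choose a maximal abelian subalgebra $\ft\subset\fk$, a complex structure on $\ft$ and a system of positive roots, and let $\mathfrak n\subset\fk_\C$ be the sum of the positive root spaces. The subalgebra $\fq=\ft^{0,1}\oplus\mathfrak n$ is the $(0,1)$-space of a complex structure $J$ on $\fk$, the \emph{Samelson structure} \cite{Sam}. It preserves $\ft$ and each real root plane. It is orthogonal for an invariant inner product as soon as its restriction to $\ft$ is.

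By the Iwasawa decomposition, the connected subgroup $Q\subset G$ with Lie algebra $\fq$ is closed and $K\to G/Q$ is a diffeomorphism. We set
\[
\pi\colon Z=P/Q\longrightarrow X .
\]
This is a holomorphic submersion of compact complex manifolds, defined without reference to a metric on $P$.

Every metric $h$ gives a diffeomorphism $P_h\to Z$. We may thus regard the Chern connection form $A$ and its curvature $F=dA+\frac12[A\wedge A]$ as $\fk$-valued forms on $Z$. Since the connection form on $P$ has type $(1,0)$, the $(1,0)$-forms of $Z$ are spanned by those of $X$ and by the components of $A$ modulo $\fq$. In other words, the horizontal distribution is complex and $A\circ J=JA$.

\begin{lemma}\label{cs}
Let $q$ be a $J$-invariant real symmetric bilinear form on $\fk$, and let $\Theta_q=\frac12q(JA\wedge A)$ be the associated $(1,1)$-form on $Z$. Then $dd^c\Theta_q$ agrees with $-q(F\wedge F)$ on horizontal vectors. If $q$ is also $\mathrm{Ad}$-invariant, then $dd^c\Theta_q=-q(F\wedge F)$.
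\end{lemma}
\begin{proof}
We have
\[
d\Theta_q=-q(dA\wedge JA)=-q(F\wedge JA)+\tfrac12q([A\wedge A]\wedge JA).
\]
Since $d^c\Theta_q=-d\Theta_q(J\cdot,J\cdot,J\cdot)$ and $F$ has type $(1,1)$, this gives
\[
d^c\Theta_q=-q(F\wedge A)+A^*\phi_q,\qquad \phi_q(x,y,z)=\sum_{\rm cyclic}q([Jx,Jy],z).
\]
In the differential of the right-hand side, every term other than $-q(F\wedge F)$ contains a factor $A$. The first claim follows.

If $q$ is $\mathrm{Ad}$-invariant, then $\phi(x,y,z)=q([x,y],z)$ is a 3-form. It vanishes on the $q$-isotropic subalgebra $\fq$, so it has type $(2,1)+(1,2)$. Therefore
\[
\phi=\phi(J\cdot,J\cdot,\cdot)+\phi(J\cdot,\cdot,J\cdot)+\phi(\cdot,J\cdot,J\cdot)=\phi_q .
\]
Hence $-d^c\Theta_q=q(F\wedge A)-\frac16q([A\wedge A]\wedge A)$ is the Chern--Simons form, whose differential is $q(F\wedge F)$.
\end{proof}

Taking $q=\la\,,\ra$ and the metric $\omega+\Theta_q$, we recover the construction of \cite{GGP,PT,GGS}.

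\begin{cor}\label{skt}
If $(\omega,h)$ solves \eqref{bi} for a positive definite pairing and $J$ is orthogonal, then $Z$ admits a pluriclosed metric.
\end{cor}

\begin{lemma}\label{kk}
Let $\fk_0$ be a simple ideal of $\fk$. Then the fibres of $\pi$ admit no balanced metric, and in particular no K\"ahler metric. If the $\fk_0$-component of $F$ vanishes, then $Z$ admits no balanced metric either.
\end{lemma}
\begin{proof}
Fix an invariant inner product. For $\xi\in\ft\cap\fk_0$ consider the Kirillov--Kostant form $\kappa_\xi(x,y)=-\la\xi,[x,y]\ra$ on $\fk$. It is a combination of the area forms of the root planes, with coefficients proportional to the values of the positive roots on $\xi$. For $\xi$ in the appropriate open Weyl chamber of $\fk_0$ it is a non-zero semipositive $(1,1)$-form.

Now $d\la\xi,A\ra=\la\xi,F\ra+A^*\kappa_\xi$. So $A^*\kappa_\xi$ is exact on each fibre, and it is exact on $Z$ if $F$ has no $\fk_0$-component. Apply Theorem~\ref{mich}.
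\end{proof}

\section{Balanced metrics and the instanton condition}
Let $K'$ be the connected subgroup of $K$ with Lie algebra $[\fk,\fk]$ and $C$ the identity component of the centre, so that $K=K'C$.

\subsection{Positive currents on the total space}
\begin{prop}\label{liou}
Let $b$ be a balanced metric on $X$, and let $A$ be an instanton on $P$ with respect to $b$ whose holonomy algebra contains $[\fk,\fk]$. Then every positive current $\Theta=(dS)^{1,1}$ on $Z$ is zero.
\end{prop}
\begin{proof}
Identify $Z$ with the $K$-bundle carrying $A$, and view currents as forms whose coefficients are distributions. The group $C$ acts holomorphically and preserves $A$. The average of a non-zero positive current over $C$ is non-zero, so we may assume that $\Theta$ is $C$-invariant. Note that $dd^c\Theta=0$, and that $\Theta$ annihilates every closed form of type $(n+m-1,n+m-1)$.

\smallskip
\emph{Step 1: $\Theta$ is vertical.}
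Let $e_1,\dots,e_{2m}$ be a positively oriented basis of $\fk$, orthonormal for an invariant inner product, and write $A=\sum A^ae_a$. Put
\[
\Psi=A^1\wedge\dots\wedge A^{2m},\qquad \Pi=\Psi\wedge b^{n-1},\qquad dv=\Psi\wedge b^n .
\]
We have $d\Psi=\sum_aF^a\wedge(e_a\lrcorner\Psi)$. The instanton condition and the balanced condition give $d\Pi=0$, so $\int_Z\Theta\wedge\Pi=0$.

The positive measure $\Theta\wedge\Pi$ is a positive multiple of the $b$-trace of the horizontal block of $\Theta$. That block therefore vanishes. The mixed block vanishes too, by the Cauchy--Schwarz inequality. Consequently
\[
\Theta=\tfrac12q(JA\wedge A),
\]
where $q$ is a $C$-invariant distribution on $Z$ with values in the $J$-invariant symmetric forms on $\fk$, and $q\ge0$.

\smallskip
\emph{Step 2: the coefficients of $q$ are horizontally harmonic.}
Grade the forms on $Z$ by their horizontal and vertical degrees $[r,s]$. Then $d=d_H+d_V+d_F$, with terms of degrees $[1,0]$, $[0,1]$ and $[2,-1]$. Here
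\[
d_HA=0,\qquad d_Vb=0,\qquad d_F=\sum_aF^a\wedge(e_a\lrcorner\,\cdot\,).
\]
The complex structure preserves the grading, so $d^c=J^{-1}dJ$ splits in the same way as $d^c_H+d^c_V+d^c_F$, and $d_H^cA=0$. The current $\Theta$ has degree $[0,2]$, and the $[2,2]$-part of $dd^c\Theta=0$ reads
\begin{equation}\label{22}
d_Hd_H^c\Theta+d_Vd_F^c\Theta+d_Fd_V^c\Theta=0 .
\end{equation}
By the instanton condition, the operators $b^{n-1}\wedge d_F$ and $b^{n-1}\wedge d_F^c$ are zero. Moreover, multiplication by $b^{n-1}$ commutes with $d_V$. Multiplying \eqref{22} by $b^{n-1}$, we find that each coefficient $u=q(e_a,e_c)$ satisfies $\mathcal Lu=0$, where
\[
(\mathcal Lu)\,b^n=d_Hd^c_Hu\wedge b^{n-1},\qquad\text{equivalently}\qquad (\mathcal Lu)\,dv=dd^cu\wedge\Pi .
\]

\smallskip
\emph{Step 3: $q$ is constant.}
The right action of $K$ on $Z$ need not be holomorphic. However, it preserves the horizontal distribution and its complex structure, so it commutes with $\mathcal L$. Thus each $K$-isotypic component $u_\chi$ of $u$ satisfies $\mathcal Lu_\chi=0$. It is also an eigendistribution of the vertical Casimir operator $\sum e_a^2$. As $\mathcal L+\sum e_a^2$ is elliptic, $u_\chi$ is smooth.

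Let $v$ be the real or the imaginary part of $u_\chi$. Since $\Pi$ is closed,
\[
0=\int_Zv\,dd^cv\wedge\Pi=-\int_Zdv\wedge d^cv\wedge\Pi ,
\]
which forces $d_Hv=0$. So $u_\chi$ is constant along horizontal curves. The holonomy group at every point of $Z$ contains the normal subgroup $K'$, hence $u_\chi$ is $K'$-invariant. Being also $C$-invariant, it descends to a function on $X$ with zero differential. By the Peter--Weyl theorem $u$ is constant. Thus $\Theta=\Theta_q$ for a constant form $q\ge0$.

\smallskip
\emph{Step 4: $q=0$.}
Lemma~\ref{cs} and $dd^c\Theta=0$ give $q(F\wedge F)=0$. Write $q=\sum_j\ell_j^2$ with $\ell_j\in\fk^*$. At each point of $Z$ the forms $\ell_j(F)$ are real, horizontal, primitive and of type $(1,1)$. By \eqref{hr},
\[
0=q(F\wedge F)\wedge b^{n-2}=-c_n\sum_j|\ell_j(F)|^2\,b^n .
\]
All values of $F$ therefore lie in $\ker q$, and the Ambrose--Singer theorem yields $[\fk,\fk]\subset\ker q$.

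Finally let $\xi\in\ft$. The vector fields generated by $\xi$ and $J\xi\in\ft$ commute and preserve $dv$. Hence $J\xi\lrcorner(\xi\lrcorner dv)$ is a closed form of type $(n+m-1,n+m-1)$. Pairing it with $\Theta$ gives $q(\xi,\xi)=0$. As $\fk=\ft+[\fk,\fk]$, we conclude that $q=0$.
\end{proof}

\subsection{Stability of the associated bundles}
For a holomorphic representation $V$ of $G$ write $E_V=P\times_GV$.

\begin{prop}\label{stab}
If $Z$ is balanced, then $X$ has a balanced metric $b$ such that $E_V$ is $b$-stable of degree zero for every irreducible $V$.
\end{prop}
\begin{proof}
Let $\Phi$ be a closed strictly positive $(n+m-1,n+m-1)$-form on $Z$. Its fibre integral is closed and strictly positive, so it equals $b^{n-1}$ for a balanced metric $b$. For every bundle $E$ on $X$,
\[
\deg E=\int_Z\pi^*c_1(E)\wedge\Phi .
\]
A metric on $P$ gives a smooth section of $P\to Z$. Hence all bundles on $Z$ associated with representations of $Q$ are smoothly trivial. In particular $\deg E_V=0$.

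\smallskip
\emph{Claim. If $W$ is irreducible, $\dim W>1$, and $\tau\colon M\to E_W$ is a non-zero holomorphic map from a line bundle, then $\deg M<0$.}

Let $\lambda\in W^*$ be an eigenvector of the Borel subgroup with Lie algebra $\ft_\C\oplus\mathfrak n$. This subgroup contains $Q$, so $\lambda$ defines a holomorphic map from $\pi^*E_W$ onto a smoothly trivial line bundle $M_\lambda$. Composing with $\tau$ we get a holomorphic section of $M_\lambda\otimes\pi^*M^{-1}$.

Over a point where $\tau$ is represented by $w\in W\setminus\{0\}$, this section vanishes at $gQ$ exactly when $(g\lambda)(w)=0$. By irreducibility this does not happen for all $g$. It does happen for some $g$, because the orbit $G[\lambda]\subset\mathbb P(W^*)$ is a projective variety of positive dimension and so meets every hyperplane. The section thus has a non-empty zero divisor $D$, and
\[
-\deg M=\int_D\Phi>0 .
\]
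This proves the claim.

\smallskip
Now let $V$ be irreducible and let $\mathcal S\subset E_V$ be a coherent subsheaf of rank $k$, where $0<k<\dim V$. Suppose that $\deg\mathcal S\ge0$. Decompose $\Lambda^kV$ into irreducible summands. By the claim, the non-zero map $\det\mathcal S\to\Lambda^kE_V$ has components only in the one-dimensional summands, on which $K'$ acts trivially. At a general point the fibre of $\mathcal S$ is therefore a proper non-zero $K'$-invariant subspace of $V$. This is impossible, since $V$ is irreducible and $C$ acts by scalars.
\end{proof}

\subsection{Proof of Theorem~\ref{bal}}
The implication b)$\Rightarrow$a) follows from Proposition~\ref{liou} and Theorem~\ref{mich}.

Assume a), take $b$ from Proposition~\ref{stab}, and let $V$ be a faithful representation of $G$. The bundle $E_V$ is polystable of degree zero, so Theorem~\ref{ly} provides a Hermitian metric on it whose Chern connection $\nabla$ is an instanton. Every holomorphic section $\tau$ of a tensor bundle of $E_V$ is $\nabla$-parallel. Indeed, $dd^c|\tau|^2\wedge b^{n-1}$ is a positive multiple of $|\nabla\tau|^2b^n$, and its integral vanishes.

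Being reductive, $G\subset GL(V)$ is the stabilizer of the tensors which it fixes \cite[Proposition~3.1]{De}. These tensors define holomorphic, hence parallel, sections. It follows that $\nabla$ restricts to $P$. Its holonomy group is relatively compact in $G$, so it lies in $K$ for a suitable base point in $P$. The corresponding holonomy bundle generates a $K$-reduction of $P$ with Chern connection $\nabla$. Thus $P$ admits an instanton.

Let $L\subset K$ be the closure of its holonomy group and $\fh$ the holonomy algebra. If $K'\not\subset L$, then $K'$ acts non-trivially on $K/L$. By the Peter--Weyl theorem, some irreducible $W$ with $\dim W>1$ then has a non-zero $L$-fixed vector. This gives a non-zero holomorphic section of $E_W$, contradicting stability.

Hence $K'\subset L$. Since $L$ normalizes $\fh$, the latter is an ideal of $\fk$, that is, a sum of simple ideals and a central subspace. If it missed a simple ideal $\fk_0$, the curvature would have no $\fk_0$-component, contrary to Lemma~\ref{kk}. Therefore $[\fk,\fk]\subset\fh$. \qed

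\section{The Bianchi identity}
In this section $K$ has arbitrary dimension and $\la\,,\ra$ is positive definite. Theorem~\ref{bal} requires large holonomy, so we have to reduce the structure group. The metric $h$ in \eqref{bi} need not respect such a reduction. We show that it can be changed into one that does, while $\omega$ only increases.

\subsection{Change of the metric on the bundle}\label{change}
Let $h_0,h_1$ be metrics on $P$. By the polar decomposition there is a unique equivariant map $s\colon P_{h_0}\to\fk$ with $P_{h_1}=\{p\exp(is(p))\}$. Replacing $s$ by $ts$ defines a path of metrics $h_t$ and identifies each $P_{h_t}$ with $P_{h_0}$. Let $A_t$ be the resulting path of Chern connections on $P_{h_0}$, with curvature $F_t$ and exterior covariant derivative $d_t=\partial_t+\bar\partial_t$. Put $d_t^c=i(\bar\partial_t-\partial_t)$ and
\[
R(h_1,h_0)=2\int_0^1\la s,F_t\ra\,dt .
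\]
Following \cite{GRST}, two solutions $(\omega_0,h_0)$ and $(\omega_1,h_1)$ of \eqref{bi} lie in the same \emph{Aeppli class} if $\omega_1-\omega_0-R(h_1,h_0)$ is the $(1,1)$-part of an exact form.

The next lemma is the pointwise form of the convexity of Donaldson's functional \cite{Do}.

\begin{lemma}\label{bc}
There is a smooth semipositive $(1,1)$-form $\sigma$ on $X$ such that
\begin{gather*}
R(h_1,h_0)=2\la s,F_0\ra-\sigma+\tfrac12dd^c|s|^2,\\
\la F_1\wedge F_1\ra-\la F_0\wedge F_0\ra=dd^c\big(2\la s,F_0\ra-\sigma\big).
\end{gather*}
\end{lemma}
\begin{proof}
The $(0,1)$-part of $A_t$ is obtained from that of $A_0$ by the complex gauge transformation $\exp(its)$. Its derivative in $t$ is therefore $i\bar\partial_ts$. Hence $\dot A_t=d^c_ts$ and $\dot F_t=d_td^c_ts$. Using $\partial_tF_t=\bar\partial_tF_t=0$ we obtain
\[
\frac d{dt}\la F_t\wedge F_t\ra=2dd^c\la s,F_t\ra,\qquad
2\frac d{dt}\la s,F_t\ra=dd^c|s|^2-2\la d_ts\wedge d_t^cs\ra .
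\]
Integration gives both identities with
\[
\sigma=2\int_0^1(1-t)\la d_ts\wedge d_t^cs\ra\,dt .
\]
This form is semipositive, because $\la d_ts\wedge d^c_ts\ra=2i\la\partial_ts\wedge\bar\partial_ts\ra$ and the pairing is positive definite.
\end{proof}

\begin{prop}\label{red}
Let $L\subset K$ be a closed connected subgroup and $P_L\subset P$ a holomorphic reduction to $L_\C$. If \eqref{bi} has a solution on $P$, then it has a solution on $P_L$ for the restricted pairing.
\end{prop}
\begin{proof}
The pairing makes $G/K$ a complete simply connected space of non-positive curvature, and $L_\C/L$ is a closed totally geodesic submanifold. Its normal exponential map
\[
L_\C\times_L\fl^\perp\longrightarrow G/K,\qquad [g,s]\longmapsto g\exp(is)K,
\]
is therefore an $L_\C$-equivariant diffeomorphism (Mostow's decomposition \cite{Mo}).

Let $(\omega,h_1)$ solve \eqref{bi}. We apply the decomposition fibrewise to the section $h_1$ of $P/K$. This gives a smooth metric $h_0$ on $P_L$ such that the map $s$ joining $h_0$ to $h_1$ takes values in $\fl^\perp$ along the corresponding $L$-bundle. There the curvature $F_0$ takes values in $\fl$, so $\la s,F_0\ra=0$. Lemma~\ref{bc} yields $dd^c(\omega+\sigma)=\la F_0\wedge F_0\ra$, and $\omega+\sigma>0$.
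\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $b$ be the balanced metric, $A$ the instanton, $\fh$ its holonomy algebra and $L$ the closure of its holonomy group. The hypotheses lift to finite unramified covers of $X$. The conclusions descend, since a K\"ahler form can be summed over the sheets. We may therefore assume that $L$ is connected.

The instanton reduces to $L$ and defines a holomorphic reduction of $P$ to $L_\C$. By Proposition~\ref{red} we may assume that $K=L$. Then $\fh$ is an ideal of $\fk$.

Next we remove the flat simple factors. Let $\fk_0$ be the sum of the simple ideals of $\fk$ not contained in $\fh$, and let $\fk_1=\fk_0^\perp$. Then
\[
[\fk_1,\fk_1]\subset\fh\subset\fk_1 .
\]
Both $\fk_0$ and $\fk_1$ generate closed normal subgroups. So $K$ has quotients $K_0$ and $K_1$ with Lie algebras $\fk_0$ and $\fk_1$, and $P$ induces holomorphic bundles $P_0$ and $P_1$. A solution $(\omega,h)$ of \eqref{bi} induces metrics on them, with curvatures $F^{(0)}$ and $F^{(1)}$, and
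\[
dd^c\omega=\la F^{(0)}\wedge F^{(0)}\ra+\la F^{(1)}\wedge F^{(1)}\ra .
\]
The instanton induces a flat Chern connection on $P_0$. Taking it as the starting point in Lemma~\ref{bc}, we get $\la F^{(0)}\wedge F^{(0)}\ra=-dd^c\sigma$ with $\sigma\ge0$. Hence $\omega+\sigma$ solves \eqref{bi} on $P_1$.

We may thus replace $K$ by $K_1$ and assume that $[\fk,\fk]\subset\fh$. After taking the product with a trivial flat torus bundle of rank one or two, we may also assume that $\dim K=2m>0$. Neither step changes $\fh$.

Choose an orthogonal Samelson structure and form $Z$. It is balanced by Theorem~\ref{bal} and pluriclosed by Corollary~\ref{skt}. Here it is essential that the complex manifold $Z$ does not depend on the metric on $P$. By Theorem~\ref{fv}, $Z$ carries a K\"ahler form $\kappa$. The fibre integral of $\kappa^{m+1}$ is a K\"ahler form on $X$.

It remains to show that $A$ is flat. The fibres of $Z$ are K\"ahler, so $K$ is a torus by Lemma~\ref{kk}. It acts holomorphically, and by averaging we make $\kappa$ invariant. For $\xi,\eta\in\fk$ the form $\xi\lrcorner\kappa$ is then closed and the function $\kappa(\xi,\eta)$ is constant. As $\kappa$ is non-degenerate on the fibres, the equations
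\[
\kappa(\xi,A'(v))=\kappa(\xi,v),\qquad\xi\in\fk,\quad v\in TZ,
\]
define a closed connection form $A'$.

The curvature $F$ of $A$ is therefore exact on $X$. By the $\partial\bar\partial$-lemma, $F=dd^cf$ for a $\fk$-valued function $f$. The instanton condition becomes $dd^cf\wedge b^{n-1}=0$, so $f$ is constant by the maximum principle. Hence $F=0$. \qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{calabi}]
A solution of \eqref{kse} is conformal to a balanced metric, and the instanton condition is conformally invariant. Let $(\omega,h)$ solve \eqref{bi}. By Theorem~\ref{main}, $X$ is K\"ahler and $P$ has a flat metric $h_0$. By Lemma~\ref{bc}, the form $\omega-R(h,h_0)$ differs by a $dd^c$-exact form from the pluriclosed metric $\omega+\sigma$.

On a compact K\"ahler manifold the Aeppli class of any pluriclosed metric contains a K\"ahler form \cite[Lemma~2.1]{St}. By Yau's theorem \cite{Yau}, that of $\omega+\sigma$ contains a Ricci-flat K\"ahler form $\omega_0$. The pair $(\omega_0,h_0)$ solves \eqref{kse} and \eqref{bi} and lies in the Aeppli class of $(\omega,h)$.
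\end{proof}

\begin{proof}[Proof of Corollary~\ref{nogo}]
Apply Theorems~\ref{ly} and \ref{main} to the product of the frame bundles of the $E_j$, with the pairing $-\sum_j\alpha_j\tr$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat}]
The Hermite--Einstein connection given by Theorem~\ref{ly} induces an instanton with group $PU(r)$. The form $\la F\wedge F\ra$ of this instanton represents a multiple of $2rc_2-(r-1)c_1^2$. By the $\partial\bar\partial$-lemma it equals $dd^c\psi$ for a real $(1,1)$-form $\psi$. Adding to $\psi$ a large multiple of a K\"ahler form gives a solution of \eqref{bi}. Theorem~\ref{main} now shows that $F=0$.
\end{proof}

\section{Examples}\label{ex}
\subsection{Balanced frame bundles}
\noindent$\bullet$ {\bf Threefolds.} Let $X$ be a compact complex threefold with a holomorphic volume form. Its bundle of special unitary frames is a compact complex 7-fold with fibre $SU(3)$. By Theorem~\ref{bal}, it is balanced exactly when the holomorphic tangent bundle carries an $SU(3)$-instanton with holonomy algebra $\mathfrak{su}(3)$ for some balanced metric. This holds for every K\"ahler Calabi--Yau threefold with holonomy $SU(3)$.

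\medskip
\noindent$\bullet$ {\bf K3 surfaces.} The Levi-Civita connection of a Ricci-flat K3 surface is an instanton with holonomy $SU(2)$. The product of its $SU(2)$-frame bundle with a circle is therefore a balanced fourfold, fibred by Hopf surfaces.

\subsection{The sign of the pairing}
Let $X=\Gamma\backslash SL(2,\C)$ be a compact quotient with the standard left-invariant metric $\omega$, which is also right $SU(2)$-invariant. This metric is balanced, $X$ is not K\"ahler, and the Strominger--Bismut connection is a non-flat $SU(3)$-instanton \cite{OUV}, \cite[Section~6.1]{IU}. Let $\mathcal R$ be its curvature.

By invariance, $dd^c\omega$ and $\la\mathcal R\wedge\mathcal R\ra$ are constant multiples of $\omega^2$. The first constant is non-zero by \cite{AI}, and the second by \eqref{hr}. So \eqref{bi} holds for a definite pairing, which is negative by Theorem~\ref{main} (see also \cite{FY,OUV}). Thus Theorem~\ref{main} fails for negative definite pairings, and Corollary~\ref{flat} fails on general balanced manifolds.

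\subsection{Proof of Theorem~\ref{sharp}}
\noindent$\bullet$ {\bf The threefold.} Let $p_0,p_1,p_2$ be general forms of degree $(2,2,2)$ on $(\mathbb P^1)^3$ and put
\[
Y_0=\{p_0u^2+p_1uv+p_2v^2=0\}\subset(\mathbb P^1)^3\times\mathbb P^1 .
\]
This is a smooth threefold with trivial canonical bundle. The hyperplane classes $x_1,\dots,x_4$ form a basis of $H^2(Y_0,\mathbb R)$. They satisfy $x_i^2=0$ and $x_ix_jx_k=2$ for distinct $i,j,k$.

The forms $p_i$ have 48 transverse common zeros. Over them lie disjoint rational curves $C_1,\dots,C_{48}$ with normal bundle $\ker(\mathcal O^3\to\mathcal O(2))=\mathcal O(-1)^2$. The Stein factorization of $Y_0\to(\mathbb P^1)^3$ contracts exactly these curves to the nodes of a projective threefold $Y'$.

Let $Y$ be the flop of $Y_0$ along $C_1$ alone. It is another small resolution of $Y'$, with exceptional curves $C_1',C_2,\dots,C_{48}$. It is Moishezon and has trivial canonical bundle. In particular it is balanced \cite{AB} and satisfies the $\partial\bar\partial$-lemma \cite{DGMS}.

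Identify $H^2(Y)$ with $H^2(Y_0)$ by strict transform. The classes $x_1,x_2,x_3$ vanish on all exceptional curves, while $x_4\cdot C_1'=-1$ and $x_4\cdot C_j=1$ for $j\ge2$. So $C_1'+C_2$ is zero in real homology, and $Y$ is not K\"ahler.

\medskip
\noindent$\bullet$ {\bf The pairing.} The flop replaces the cubic form $x^3$ by $x^3-(x\cdot C_1)^3$. Hence $x_4^3=-1$ on $Y$, and the other triple products of the $x_i$ are unchanged. With $a=x_1+x_2+x_3$ and $i\le3$ we have
\[
a^2x_i=ax_4x_i=4,\qquad x_4^2x_i=0,\qquad a^2x_4=12 .
\]
By Poincar\'e duality,
\begin{equation}\label{rel}
\big(a-\tfrac12x_4\big)^2+\tfrac{47}4x_4^2=a^2-ax_4+12x_4^2=0\quad\text{in }H^4(Y,\mathbb R).
\end{equation}

Let $P$ be the $(\C^*)^2$-bundle given by the holomorphic line bundles with classes $a$ and $x_4$. The left-hand side of \eqref{rel} defines a positive definite pairing with $\la F\wedge F\ra=\eta_1^2+\eta_2^2$. Here $\eta_1$ and $\eta_2$ are closed real $(1,1)$-forms representing $a-\frac12x_4$ and $\frac{\sqrt{47}}2x_4$. Changing the metric on $P$ adds arbitrary $dd^c$-exact terms to them.

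\medskip
\noindent$\bullet$ {\bf The metric.} By \eqref{rel}, $\eta_1^2+\eta_2^2=dd^c\psi$ for a real $(1,1)$-form $\psi$. For any real function $f$,
\[
\eta_1^2+(\eta_2+dd^cf)^2=dd^c\psi_f,\qquad \psi_f=\psi+2f\eta_2+f\,dd^cf .
\]
The exceptional curves are disjoint and $\eta_2$ has non-zero integral over each of them. We can therefore choose $f$, constant near each curve, so that $\psi_f$ has positive integral over all of them.

Solving the Poisson equation on the curves and extending the solution, we find a function $\varphi$ such that $\psi_f+dd^c\varphi$ restricts to a positive form on each curve. Add to $\varphi$ a large multiple of a function which equals the squared distance to the curves near them. Then $\psi_f+dd^c\varphi$ is positive definite in a neighbourhood of the curves.

Finally, let $\gamma$ be the pull-back to $Y$ of the Fubini--Study form under a projective embedding of $Y'$. It is closed, semipositive, and positive definite away from the exceptional curves. For large $t$,
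\[
\omega=\psi_f+dd^c\varphi+t\gamma
\]
is a Hermitian metric with $dd^c\omega=\eta_1^2+(\eta_2+dd^cf)^2$. This solves \eqref{bi}. \qed

\medskip
By Corollary~\ref{skt}, the associated principal elliptic bundle is a pluriclosed fourfold with trivial canonical bundle whose base is a non-K\"ahler Moishezon threefold.

\begin{thebibliography}{99}
\bibitem{AB} L. Alessandrini, G. Bassanelli, \emph{Metric properties of manifolds bimeromorphic to compact K\"ahler spaces}, J. Differential Geom. 37 (1993), 95--121.
\bibitem{AI} B. Alexandrov, S. Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. 14 (2001), 251--265.
\bibitem{CHSW} P. Candelas, G. Horowitz, A. Strominger, E. Witten, \emph{Vacuum configurations for superstrings}, Nucl. Phys. B 258 (1985), 46--74.
\bibitem{CZ} S. Chen, F. Zheng, \emph{Fino--Vezzoni conjecture in arbitrary dimension}, arXiv:2612.25977.
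\bibitem{CW} X. Chen, R. Wentworth, \emph{The nonabelian Hodge correspondence for balanced metrics of Hodge--Riemann type}, Math. Res. Lett. 31 (2024).
\bibitem{CPY} T. Collins, S. Picard, S.-T. Yau, \emph{Stability of the tangent bundle through conifold transitions}, Comm. Pure Appl. Math. 77 (2024), 284--371.
\bibitem{CM} D. Conti, L. Marigliano, \emph{Pluriclosed and balanced metrics on compact complex manifolds}, arXiv:2612.39756.
\bibitem{De} P. Deligne, \emph{Hodge cycles on abelian varieties}, in: Lecture Notes in Math. 900, Springer, 1982, 9--100.
\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.
\bibitem{Do} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.
\bibitem{FY} T. Fei, S.-T. Yau, \emph{Invariant solutions to the Strominger system on complex Lie groups and their quotients}, Comm. Math. Phys. 338 (2015), 1183--1195.
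\bibitem{FV} A. Fino, L. Vezzoni, \emph{Special Hermitian metrics on compact solvmanifolds}, J. Geom. Phys. 91 (2015), 40--53.
\bibitem{FLY} J. Fu, J. Li, S.-T. Yau, \emph{Balanced metrics on non-K\"ahler Calabi--Yau threefolds}, J. Differential Geom. 90 (2012), 81--129.
\bibitem{GGS} M. Garcia-Fernandez, R. Gonzalez Molina, J. Streets, \emph{Pluriclosed flow and the Hull--Strominger system}, arXiv:2408.11674.
\bibitem{GRST} M. Garcia-Fernandez, R. Rubio, C. Shahbazi, C. Tipler, \emph{Canonical metrics on holomorphic Courant algebroids}, Proc. London Math. Soc. 125 (2022), 700--758.
\bibitem{GP} E. Goldstein, S. Prokushkin, \emph{Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure}, Comm. Math. Phys. 251 (2004), 65--78.
\bibitem{GGP} D. Grantcharov, G. Grantcharov, Y. S. Poon, \emph{Calabi--Yau connections with torsion on toric bundles}, J. Differential Geom. 78 (2008), 13--32.
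\bibitem{HP} A. H\"oring, T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019), 395--419.
\bibitem{Hull} C. M. Hull, \emph{Compactifications of the heterotic superstring}, Phys. Lett. B 178 (1986), 357--364.
\bibitem{IP} S. Ivanov, G. Papadopoulos, \emph{A no-go theorem for string warped compactifications}, Phys. Lett. B 497 (2001), 309--316.
\bibitem{IU} S. Ivanov, L. Ugarte, \emph{Almost Calabi--Yau with torsion 6-manifolds and the instanton condition}, arXiv preprint, July 2025.
\bibitem{Kob} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.
\bibitem{LY} J. Li, S.-T. Yau, \emph{Hermitian--Yang--Mills connection on non-K\"ahler manifolds}, in: Mathematical aspects of string theory, World Scientific, 1987, 560--573.
\bibitem{Mi} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982), 261--295.
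\bibitem{Mo} G. D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.
\bibitem{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
\bibitem{OUV} A. Otal, L. Ugarte, R. Villacampa, \emph{Invariant solutions to the Strominger system and the heterotic equations of motion}, Nucl. Phys. B 920 (2017), 442--474.
\bibitem{PT} M. Poddar, A. S. Thakur, \emph{Group actions, non-K\"ahler complex manifolds and SKT structures}, Complex Manifolds 5 (2018), 9--25.
\bibitem{RT} G. Ren, K. Tang, \emph{A K\"ahler criterion for compact pluriclosed threefolds}, arXiv:2612.20003.
\bibitem{Sam} H. Samelson, \emph{A class of complex-analytic manifolds}, Portugaliae Math. 12 (1953), 129--132.
\bibitem{St} J. Streets, \emph{Pluriclosed flow on K\"ahler manifolds}, arXiv:2611.11614.
\bibitem{Str} A. Strominger, \emph{Superstrings with torsion}, Nucl. Phys. B 274 (1986), 253--284.
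\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}
\end{document}
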